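\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Non-characterizing slopes for torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find every torus knot, and every satellite of a torus knot, whose $\frac pq$-surgery is orientation preservingly homeomorphic to the $\frac pq$-surgery on a different torus knot $T_{r,s}$. There is no restriction on the slope. The answer consists of five explicit infinite families, three of which are governed by Pell equations. Any other knot sharing a surgery with $T_{r,s}$ is hyperbolic or a $2$-cable of a hyperbolic knot, and it is hyperbolic if the slope is not positive. The proof uses the Casson--Walker invariant, Donaldson's theorem and Heegaard Floer homology.
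\end{abstract}

\section{Introduction}

A slope $\frac pq$ is {\it characterizing} for a knot $K_0\subset S^3$ if no other knot has the same oriented $\frac pq$-surgery as $K_0$. Every knot has infinitely many characterizing slopes \cite{Lack}. On the other hand, a knot can have infinitely many non-characterizing slopes \cite{BM}, and every rational number is a non-characterizing slope for some knot \cite{HPW}.

Ni and Zhang \cite{NZ} began the study of this notion for torus knots, and proved that all sufficiently large slopes are characterizing for $T_{r,s}$ when $r,s>1$. McCoy \cite{McC} showed that only finitely many non-integer slopes are non-characterizing. He also found all the torus knots and cables of torus knots which share a non-integer surgery with $T_{r,s}$. Recently Guo \cite{Guo} showed that certain lens space slopes of $T_{4,3}$, $T_{5,3}$ and $T_{7,3}$ are characterizing.

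For integer slopes, several families of coincidences are known. Ni and Zhang \cite[Examples 1.1 and 1.2]{NZ} gave pairs of torus knots, and pairs of a torus knot and a cable knot, with a common lens space surgery. Saito and Teragaito \cite{ST} had earlier found such pairs without regard to orientation, as well as pairs involving hyperbolic knots. The two examples below lie outside the families of \cite{NZ} and \cite{McC}.

\begin{exam}
The $209$-surgery on $T_{30,7}$ is $L(209,49)$, and the $209$-surgery on $C_{105,2}\circ T_{13,4}$ is $L(209,64)$. These are the same oriented manifold, because $49\cdot64=15\cdot209+1$.
\end{exam}

\begin{exam}
The knots $T_{9,2}$ and $C_{7,2}\circ T_{3,2}$ have the same $15$-surgery, which is not a lens space. Likewise $T_{14,3}$ and $C_{13,3}\circ T_{3,2}$ have the same $40$-surgery.
\end{exam}

The aim of this paper is to list all coincidences of this kind. We need two pairs of sequences. For a fixed integer $j\ge1$, let $u_i$ and $v_i$ be the solutions of the recurrence $z_{i+1}=(j+2)z_i-z_{i-1}$ with
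$$u_0=v_0=1,\qquad u_1=j+1,\qquad v_1=j+3.$$
Define integers $x_i,y_i$ by $x_i+y_i\sqrt3=(2+\sqrt3)^i$.

\begin{thm}\label{thm:Main}
Let $r,s>1$, and let $K\ne T_{r,s}$ be a torus knot or a knot with a torus knot companion. Then
\begin{equation}\label{eq:Same}
S^3_{p/q}(K)\cong S^3_{p/q}(T_{r,s})
\end{equation}
if and only if, up to exchanging $r$ and $s$, one of the following holds. Here $\e,\eta\in\{\pm1\}$ and all parameters are integers.
\begin{enumerate}
\item[(1)] $\{T_{r,s},K\}=\{T_{v_{i+1},u_i},T_{u_{i+1},v_i}\}$ and $\frac pq=u_{i+1}v_i+1$, where $i,j\ge1$.
\item[(2)] $T_{r,s}=T_{a,4b}$, $K=C_{2ab+\eta,2}\circ T_{a,b}$ and $\frac pq=4ab+\eta$, where $a,b\ge2$ and $a^2-4\eta ab-4b^2=1$.
\item[(3)] $T_{r,s}=T_{x_i,2y_{i+\eta}}$, $K=C_{2ab+\eta,2}\circ T_{a,b}$ and $\frac pq=4ab+\eta$, where $i$ is even, $\min\{i,i+\eta\}\ge2$, $a=y_i$ and $b=x_{i+\eta}/2$.
\item[(4)] $q=1$, and for some $w,b\ge2$,
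$$r=(w-\eta)b+\e,\qquad s=w^2b+\e(w+\eta),\qquad p=rs+\e b,$$
and $K=C_{k,w}\circ T_{r,b}$ with $k=(p-\eta)/w$.
\item[(5)] $q\ge2$, and for some $b\ge2$,
$$qr=(q^2-1)b+\e,\qquad s=q^2b+\e,\qquad p=qrs+\e b,$$
and $K=C_{k,q}\circ T_{r,b}$ with $k=(p-1)/q^2$.
\end{enumerate}
\end{thm}

The common surgery is a lens space in (1)--(3), and has three singular fibres in (4) and (5). Family (5) is McCoy's. The pairs of torus knots in \cite{NZ} are the case $i=1$ of (1), and the cables tabulated there are the first members of (2). It is part of the theorem that satellites by $1$-bridge braids other than cables never occur. Our second result concerns the remaining knots.

\begin{thm}\label{thm:Rest}
Suppose that (\ref{eq:Same}) holds with $r,s>1$, and that $K$ is not a torus knot and has no torus knot companion. Then either $K$ is hyperbolic, or $p>0$, $q\le2$ and $K$ is a $(k,2)$-cable of a hyperbolic knot $J$ such that $S^3_{p/4q}(J)$ is Seifert fibred.
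\end{thm}

\begin{cor}\label{cor:Neg}
Suppose that (\ref{eq:Same}) holds with $r,s>1$ and $K\ne T_{r,s}$. If $\frac pq\le0$, then $K$ is hyperbolic. If $|\frac pq-rs|>\min\{r,s\}+1$, then $K$ is hyperbolic or a $2$-cable of a hyperbolic knot. This bound is sharp.
\end{cor}

These results fall short of determining the characterizing slopes of torus knots, since we do not classify the hyperbolic solutions $K$ of (\ref{eq:Same}). We also do not exclude the second alternative of Theorem~\ref{thm:Rest} for positive slopes. It would contradict the conjecture that Seifert fibred surgeries on hyperbolic knots are integral (see \cite{IM}). Granting that conjecture, Theorem~\ref{thm:Main} lists all non-hyperbolic solutions.

Our conventions are as follows. A slope $\frac pq$ is written in lowest terms with $q\ge1$. The symbol $\cong$ denotes orientation preserving homeomorphism, and $L(p,q)$ is the $\frac pq$-surgery on the unknot. The cable $C_{k,w}\circ J$ has winding number $w\ge2$ and slope $\frac kw$ on the boundary of a neighborhood of $J$. Torus knots and companions are nontrivial. We write $\Delta_K$ for the symmetrized Alexander polynomial.

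The classification suggests the following question.

\begin{ques}
If a hyperbolic knot $K$ satisfies (\ref{eq:Same}), must the common surgery be a lens space?
\end{ques}

Section~\ref{sect:Pre} collects the facts that we need on surgeries on torus knots and satellites. Section~\ref{sect:Lens} treats lens spaces and produces families (1)--(3). Section~\ref{sect:Three} treats three singular fibres and produces families (4) and (5). The proofs of the theorems are completed in Section~\ref{sect:Finish}.

\section{Preliminaries on Dehn surgery}\label{sect:Pre}

\subsection{Torus knots}

Let $c=p-qab$. By Moser \cite{Moser}, $S^3_{p/q}(T_{a,b})$ is reducible if $c=0$, and is $L(p,qb^2)$ if $|c|=1$. If $|c|\ge2$, it is Seifert fibred over $S^2$ with three singular fibres. With a fixed sign convention, its unnormalized Seifert invariants are
\begin{equation}\label{eq:Seif}
\frac\alpha a,\quad \frac\beta b,\quad \frac qc,\qquad\text{where }\alpha b+\beta a=1,
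\end{equation}
and their sum is $\frac p{abc}$. This holds for either sign of $ab$, as one sees by taking mirror images.

Two oriented Seifert fibred spaces over $S^2$ with three singular fibres are orientation preservingly homeomorphic if and only if their invariants agree modulo $\mathbb Z$ in some order and have the same sum \cite{Orlik}. Recall also that $L(p,x)\cong L(p,y)$ if and only if $x\equiv y^{\pm1}\pmod p$.

When $p\ne0$, the surgery formula for the Casson--Walker invariant shows, as in \cite[Section 2]{NZ}, that (\ref{eq:Same}) implies
\begin{equation}\label{eq:CW}
\Delta_K''(1)=\Delta_{T_{r,s}}''(1)=\frac{(r^2-1)(s^2-1)}{12}.
\end{equation}

\subsection{Satellite knots}

Let $V$ be a knotted solid torus with core $J$. Let $K\subset V$ be a knot which is not the core and does not lie in a ball, and let $w$ be its winding number. Suppose that the $\frac pq$-surgery on $K$ turns $V$ into a solid torus $V'$. We use three standard facts.
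\begin{itemize}
\item We have $\gcd(p,w)=1$, and the meridian of $V'$ has slope $\frac p{qw^2}$. Hence $S^3_{p/q}(K)\cong S^3_{p/(qw^2)}(J)$ \cite[Lemma 3.3]{Go}.
\item We have $w\ge2$. Either $K$ is a cable of $J$, or $K$ is the closure in $V$ of a braid
\begin{equation}\label{eq:Braid}
(\sigma_h\cdots\sigma_1)(\sigma_{w-1}\cdots\sigma_1)^t,\qquad 1\le h\le w-2,\quad t\in\mathbb Z.
\end{equation}
In the second case $q=1$, and $p$ is $tw+h$ or $tw+h+1$. This is due to Gabai \cite[Theorem 1.1]{G1}, \cite[Lemma 3.2]{G2}; see also \cite{HLV}.
\item For $K=C_{k,w}\circ J$, the $\frac pq$-surgery turns $V$ into a solid torus exactly when $|p-qkw|=1$ \cite[Lemma 7.2]{Go}.
\end{itemize}

\begin{lem}\label{lem:Solid}
Suppose that (\ref{eq:Same}) holds with $\frac pq\ne rs$, and that $K\subset V$ is a satellite knot as above. Then the $\frac pq$-surgery turns $V$ into a solid torus. In particular, $p\ne0$.
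\end{lem}
\begin{proof}
The manifold $Y=S^3_{p/q}(T_{r,s})$ is irreducible and has no separating incompressible torus. So $\partial V$ compresses in $Y$. It is incompressible in the exterior of $J$, so it compresses in the surgered manifold $V'$.

If $V'$ were reducible, then $K$ would be a cable of a nontrivial knot and $\frac pq$ would be the cabling slope \cite{Sch}. Then $Y$ would be the connected sum of a lens space and a nontrivial surgery on a nontrivial knot, hence reducible by \cite{GL}. Thus $V'$ is irreducible with compressible boundary, so it is a solid torus. Finally $p\ne0$, because $\gcd(p,w)=1$ and $w\ge2$.
\end{proof}

\section{The lens space case}\label{sect:Lens}

In this section $r>s>1$ and $p=qrs+\e$ with $\e=\pm1$. We assume that $K\ne T_{r,s}$ is a non-hyperbolic knot satisfying (\ref{eq:Same}). By (\ref{eq:CW}), $K$ is not the unknot. By \cite{Moser} and the classification of lens space surgeries on satellite knots \cite{BL,Wu}, there are two possibilities.
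\begin{itemize}
\item $K=T_{m,n}$ with $m>n>1$, and $p=qmn+\eta$.
\item $K=C_{2ab+\eta,2}\circ T_{a,b}$ with $a>b>1$, and $q=1$, $p=4ab+\eta$. In this case we put $m=2a$ and $n=2b$.
\end{itemize}
In both cases $p=qmn+\eta$ and $S^3_{p/q}(K)\cong L(p,qn^2)$. When $K$ is a torus knot we must have $\eta=-\e$. Otherwise $rs=mn$, and (\ref{eq:CW}) gives $r^2+s^2=m^2+n^2$, so $K=T_{r,s}$.

\begin{lem}\label{lem:jj}
There are integers $j,j'\ge0$ such that
\begin{equation}\label{eq:jj}
m^2=s^2+jp,\qquad r^2=n^2+j'p.
\end{equation}
They are positive if $q=1$.
\end{lem}
\begin{proof}
We have $(qr^2)(qs^2)\equiv(qm^2)(qn^2)\equiv1\pmod p$. So either $s^2\equiv n^2$, or else $s^2\equiv m^2$ and $r^2\equiv n^2$. Note that $s^2<p$ and $n^2<p$.

In the first case $s=n$, so $qs(r-m)=\eta-\e$. If $\eta=\e$, then $K$ is a cable and $(r,s)=(2a,2b)$, which is impossible. If $\eta=-\e$, then $s=2$ and $|r-m|=1$. Since $n=2$, the knot $K$ is then a torus knot, so $r$ and $m$ are both odd. This is again impossible.

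The second case gives (\ref{eq:jj}). If $q=1$, then $m^2>p$ and $r^2>p$, so $j,j'\ge1$.
\end{proof}

From (\ref{eq:jj}) we get
\begin{equation}\label{eq:Prod}
m^2n^2-r^2s^2=p(jn^2-j's^2).
\end{equation}

\begin{lem}\label{lem:Half}
The slope $\frac pq$ is an integer.
\end{lem}
\begin{proof}
Otherwise $K$ is a torus knot, and $\eta=-\e$ forces $q=2$. Exchanging the two knots if necessary, assume that $p=2mn+1=2rs-1$. Then $r^2s^2-m^2n^2=p$. So (\ref{eq:CW}) gives $j'=j+1$, and (\ref{eq:Prod}) gives $jn^2+1=(j+1)s^2$. As $s>1$, we have $j\ge1$. Using $m^2=s^2+j(2mn+1)$, we obtain
$$(m-jn)^2=s^2+j(jn^2+1)=(j^2+j+1)s^2.$$
But $j^2+j+1$ lies strictly between $j^2$ and $(j+1)^2$.
\end{proof}

From now on $q=1$. Put $\kappa=2\eta$ if $K$ is a torus knot, and $\kappa=-\eta$ if $K$ is a cable. Then
$$12\Delta_K''(1)=p^2+2-m^2-n^2-\kappa p.$$
For the cable, this follows from $\Delta_K''(1)=4\Delta''_{T_{a,b}}(1)+\Delta''_{T_{2ab+\eta,2}}(1)$. The same formula applies to $T_{r,s}$. So (\ref{eq:CW}) and (\ref{eq:Prod}) become
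\begin{equation}\label{eq:Two}
j'-j=\kappa-2\e,\qquad jn^2-j's^2=2(\e-\eta).
\end{equation}
The first equation in (\ref{eq:jj}) says that $m$ is a root of
\begin{equation}\label{eq:Quad}
z^2-jnz-(s^2+j\eta)=0.
\end{equation}
When $\e=-\eta$, the discriminant of (\ref{eq:Quad}) is $j(jn^2+4\eta)+4s^2$, and (\ref{eq:Two}) turns this into
\begin{equation}\label{eq:Disc}
(2m-jn)^2=(jj'+4)s^2.
\end{equation}

For the converse statements below, note that (\ref{eq:Same}) holds whenever $p=rs+\e=mn+\eta$ and $m$ satisfies (\ref{eq:Quad}), because then $m^2\equiv s^2\pmod p$.

\begin{prop}\label{prop:TT}
Two distinct positive torus knots have the same lens space surgery at the same slope if and only if they are as in Theorem~\ref{thm:Main}(1).
\end{prop}
\begin{proof}
Exchanging the knots if necessary, assume that $\eta=1$ and $\e=-1$. By (\ref{eq:Two}), $j'=j+4$ and
\begin{equation}\label{eq:Pell}
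(j+4)s^2-jn^2=4.
\end{equation}
The roots of (\ref{eq:Quad}) have opposite signs. So (\ref{eq:Disc}) and $rs=mn+2$ give
\begin{equation}\label{eq:Step}
m=\frac{(j+2)s+jn}2,\qquad r=\frac{(j+4)s+(j+2)n}2=m+n+s.
\end{equation}

Let $A$ be the linear map $(s,n)\mapsto(m,r)$ given by (\ref{eq:Step}). It has determinant $1$ and trace $j+2$, and it sends $(1,1)$ to $(j+1,j+3)$. Hence $A^i(1,1)=(u_i,v_i)$. Both $A$ and $A^{-1}$ preserve the set of integer solutions of (\ref{eq:Pell}); here we use that $s\equiv n\pmod 2$ when $j$ is odd.

We claim that every positive solution of (\ref{eq:Pell}) is some $(u_i,v_i)$. If $s=1$, then $n=1$. If $s\ge2$, then $j(n^2-s^2)=4(s^2-1)$ shows that $n>s$ and $j<2s-1$. In particular $n^2>j+4$. We have
$$A^{-1}(s,n)=\Big(\frac{(j+2)s-jn}2,\ \frac{(j+2)n-(j+4)s}2\Big).$$
Both entries are positive, since
$$(j+2)^2s^2-j^2n^2=4(s^2+j),\qquad (j+2)^2n^2-(j+4)^2s^2=4(n^2-j-4).$$
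The first entry is less than $s$, since $n>s$. The claim follows by induction. Thus $(s,n,m,r)=(u_i,v_i,u_{i+1},v_{i+1})$ for some $i\ge1$.

Conversely, these numbers satisfy (\ref{eq:Pell}) and (\ref{eq:Step}). Hence they satisfy (\ref{eq:Quad}) and $rs=mn+2$. It remains to check that they define knots.

If $\delta$ divides $m$ and $n$, then $r\equiv s$ modulo $\delta$, so $s^2\equiv2$, while (\ref{eq:Quad}) gives $s^2\equiv-j$. If $\delta$ divides $r$ and $s$, then $n\equiv-m$ modulo $\delta$, so $m^2\equiv2$, while (\ref{eq:Quad}) gives $m^2\equiv-j$. Either way $\delta$ divides $j+2$. The recurrence shows that every $u_i$ is congruent to $\pm1$ modulo $j+2$, and $\delta$ divides $u_i$ or $u_{i+1}$. So $\delta=1$.
\end{proof}

\begin{prop}\label{prop:TC}
A satellite knot shares a lens space surgery with a positive torus knot if and only if the knots and the slope are as in Theorem~\ref{thm:Main}(2) or (3).
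\end{prop}
\begin{proof}
Here $\kappa=-\eta$.

{\it Case 1: $\e=\eta$.} By (\ref{eq:Two}), $j'=j-3\eta$ and $jn^2=j's^2$. So $jj'$ is a square. For $t\ge2$ the number $t(t+3)$ lies strictly between $(t+1)^2$ and $(t+2)^2$. Hence $\{j,j'\}=\{1,4\}$.

If $\eta=1$, then $j'=1$ and $s=2n=4b$. So $r=a$, and $r^2=n^2+p$ reads $a^2-4ab-4b^2=1$. If $\eta=-1$, then $j=1$ and $s=b$. So $r=4a$, and $m^2=s^2+p$ reads $b^2+4ab-4a^2=1$. Exchanging the names of $a$ and $b$ in the second case, we obtain (2).

Conversely, the equation in (2) implies that $\gcd(a,4b)=1$ and $a^2-4b^2=\eta p$. So $L(p,a^2)\cong L(p,4b^2)$, as required.

{\it Case 2: $\e=-\eta$.} Now $j'=j+\eta$. Put $t=\min\{j,j'\}\ge1$. By (\ref{eq:Disc}), $t^2+t+4$ is a square, say $z^2$. Then $(2z)^2-(2t+1)^2=15$, so $t=3$. We will use the identities
$$x_{i+1}=2x_i+3y_i,\qquad y_{i+1}=x_i+2y_i,\qquad x_iy_{i+1}-x_{i+1}y_i=1,$$
and the fact that $x_i$ is even exactly when $i$ is odd.

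If $\eta=1$, then $(j,j')=(3,4)$, and (\ref{eq:Two}) reads $s^2-3b^2=1$. So $(s,b)=(x_i,y_i)$ with $i\ge2$. The positive root of (\ref{eq:Quad}) is $m=2s+3b=x_{i+1}$. Since $m$ is even, so is $i$. Finally $r=(mn+2)/s=2y_{i+1}$.

If $\eta=-1$, then $(j,j')=(4,3)$, and (\ref{eq:Two}) reads $4n^2-3s^2=4$. So $(n,s)=(x_{i-1},2y_{i-1})$ for some $i$. Since $n$ is even and $n\ge4$, the number $i$ is even and $i\ge4$. The positive root of (\ref{eq:Quad}) is $m=2n+2s=2y_i$. Finally $r=(mn-2)/s=x_i$.

In both cases we obtain (3). Conversely, these values satisfy (\ref{eq:Quad}) and $rs=mn+2\eta$. The determinant identity above, together with the fact that $x_i$ is odd, shows that $\gcd(r,s)=\gcd(a,b)=1$.
\end{proof}

\section{The case of three singular fibres}\label{sect:Three}

In this section $r,s>1$ are not ordered, $c=p-qrs$ satisfies $|c|\ge2$, and $p\ne0$. We first compare two surgeries on torus knots, without asking whether the second one comes from a satellite.

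\begin{prop}\label{prop:Swap}
Let $w\ge2$ be prime to $p$, and let $J$ be a torus knot. Then $S^3_{p/(qw^2)}(J)\cong S^3_{p/q}(T_{r,s})$ if and only if, up to exchanging $r$ and $s$, there are $\e=\pm1$ and a positive divisor $e$ of $w^2-1$ such that $J=T_{r,b}$ and
\begin{equation}\label{eq:Swap}
b=\frac{qr-\e}e\ge2,\qquad s=\frac{qw^2r-\e}e,\qquad p=qrs+\e b=\frac{q^2w^2r^2-1}e.
\end{equation}
\end{prop}
\begin{proof}
Write $J=T_{a,b}$, $Q=qw^2$ and $c'=p-Qab$. Suppose that the two manifolds agree. Then $|c'|\ge2$, and we compare the invariants (\ref{eq:Seif}).

Suppose first that $\frac Q{c'}$ is matched with $\frac qc$. The other two invariants have the same sum modulo $\mathbb Z$, so $\frac1{ab}\equiv\frac1{rs}$. Both numbers have absolute value at most $\frac16$, so $ab=rs$. Equality of the total sums then gives $c=c'$, which contradicts $Q\ne q$.

So, after relabeling, $|c'|=s$, $a=r$ and $b=\e c$ with $\e=\pm1$, and the invariant $\frac\beta b$ of $J$ is matched with $\frac qc$. Equality of the sums gives $c'=\e s$. Therefore $p=qrs+\e b=Qrb+\e s$, that is,
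$$s(qr-\e)=b(Qr-\e).$$
In particular $b>0$. The matching says that $\beta\equiv\e q\pmod b$, and $\beta r\equiv1\pmod b$. Hence $e=(qr-\e)/b$ is a positive integer, and (\ref{eq:Swap}) follows. Moreover $e$ divides $(Qr-\e)-w^2(qr-\e)=\e(w^2-1)$.

Conversely, assume (\ref{eq:Swap}). Then $c=\e b$ and $c'=\e s$, so the sums of the invariants agree. The congruences $\e qr\equiv1\pmod b$ and $\e Qr\equiv1\pmod s$ match two of the three pairs of invariants modulo $\mathbb Z$. The third pair then matches as well.
\end{proof}

It remains to decide which of these surgeries come from a knot in a solid torus. For the rest of the section, $V$ is a neighborhood of $J$, and $K\subset V$ is a knot of winding number $w\ge2$ whose $\frac pq$-surgery turns $V$ into a solid torus. We assume (\ref{eq:Swap}) and put $e'=(w^2-1)/e$.

The next lemma is a special case of Lisca's classification of the lens spaces which bound rational balls \cite{Lisca}. We include the short argument, which follows his method.

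\begin{lem}\label{lem:Ball}
If $q=1$, then $e=w\pm1$.
\end{lem}
\begin{proof}
Attach a solid torus to $V$ to form $S^1\times S^2$. The surgery on $K$ changes this into a union of two solid tori whose meridians have slopes $\frac10$ and $\frac p{w^2}$. Since $ep\equiv-1\pmod{w^2}$, the result is $\pm L(w^2,e)$. It bounds the rational homology ball obtained by attaching a $2$-handle to $S^1\times B^3$ along $K$. As $ee'\equiv-1\pmod{w^2}$, the space $L(w^2,e')$ also bounds a rational homology ball.

We claim that $e'\ge e-2$. This is clear if $e\le3$, so let $e\ge4$. The negative continued fraction of $w^2/e$ is $[e'+1,2,\dots,2]$, with $e-1$ entries equal to $2$. By Donaldson's theorem \cite{Don}, the corresponding linear lattice embeds in the standard lattice $\mathbb Z^e$, with orthonormal basis $f_1,\dots,f_e$.

Up to automorphisms of $\mathbb Z^e$, the chain of vectors of square $2$ is
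$$f_1-f_2,\ f_2-f_3,\ \dots,\ f_{e-1}-f_e,$$
or else $e=4$ and it is $f_1-f_2,\ f_2-f_3,\ -f_1-f_2$. The remaining vector $z$ pairs to $\pm1$ with the first vector of the chain, and to $0$ with the others. This rules out the second chain, whose end vectors are congruent modulo $2$. So $z=(x\pm1,x,\dots,x)$ for some integer $x$, and $e'=z\cdot z-1=ex^2\pm2x$. As $e'>0$, we have $x\ne0$, and the claim follows.

By symmetry $|e-e'|\le2$. Now $(e+e')^2=4w^2-4+(e-e')^2$ lies in the interval $((2w-1)^2,4w^2]$. Hence $e+e'=2w$ and $|e-e'|=2$.
\end{proof}

\begin{prop}\label{prop:Int}
If $q=1$, then $K$, $r$, $s$ and $p$ are as in Theorem~\ref{thm:Main}(4). Conversely, all the knots in (4) satisfy (\ref{eq:Same}).
\end{prop}
\begin{proof}
Write $e=w-\eta$ with $\eta=\pm1$. Then (\ref{eq:Swap}) gives the values of $r$, $s$ and $p$ in (4). Since $r^2\equiv1$ and $w\equiv\eta$ modulo $e$, the number
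$$k=\frac{wr^2-\eta}{w-\eta}$$
is an integer. It satisfies $p=kw+\eta$ and $k\equiv1\pmod w$.

Suppose that $K$ is the closure of the braid (\ref{eq:Braid}), so that $p=tw+d$ with $d\in\{h,h+1\}$ and $1\le d\le w-1$. If $\eta=1$, then $h=1$ and $t=k\equiv1\pmod w$. The permutation of the braid is then a $w$-cycle composed with a transposition. If $\eta=-1$, then $h=w-2$ and $t=k-1\equiv0\pmod w$. The permutation then has a fixed point. In neither case is it a $w$-cycle, so the closure is not a knot.

Thus $K=C_{k',w}\circ J$ with $p=k'w\pm1$. Either $k'=k$, or $w=2$ and $k'=k\pm1$. In the second case $k'$ is even, which is impossible.

Conversely, the data in (4) satisfy (\ref{eq:Swap}) with $e=w-\eta$, and $\gcd(k,w)=1$. Since $|p-kw|=1$, we have $S^3_p(C_{k,w}\circ J)\cong S^3_{p/w^2}(J)$. Now apply Proposition~\ref{prop:Swap}.
\end{proof}

The last case is due to McCoy \cite{McC}. It follows quickly from Proposition~\ref{prop:Swap}.

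\begin{prop}\label{prop:NonInt}
If $q\ge2$, then $K$, $r$, $s$ and $p$ are as in Theorem~\ref{thm:Main}(5). Conversely, all the knots in (5) satisfy (\ref{eq:Same}).
\end{prop}
\begin{proof}
Here $K=C_{k,w}\circ J$ and $p=qkw+\eta$ with $\eta=\pm1$. By (\ref{eq:Swap}), $qw$ divides $e+\eta$. So $e$ and $e'$ are congruent to $\pm1$ modulo $w$, and one of them is less than $w$. Hence $e\in\{1,w-1,w+1,w^2-1\}$.

If $e+\eta=0$, then $e=1$ and $k=qwr^2$, which is not prime to $w$. Thus $e+\eta\ge qw\ge2w$. If $w=2$, this forces $e=3$ and $\eta=1$. If $w\ge3$, it forces $e=w^2-1$, and then $\eta=1$. In both cases $e=w^2-1$ and $qw$ divides $w^2$, so $q$ divides $w$. Now
$$k=\frac{p-1}{qw}=\frac wq\cdot\frac{q^2r^2-1}{w^2-1},$$
and the last factor is an integer because $e$ divides $qr-\e$. As $\gcd(k,w)=1$, we get $w=q$.

With $w=q$ and $e=q^2-1$, the equations (\ref{eq:Swap}) read
$$qr=(q^2-1)b+\e,\qquad s=q^2b+\e,\qquad p=qrs+\e b.$$
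This is (5). Conversely, for these values $k=(q^2r^2-1)/(q^2-1)$ is an integer prime to $q$, and $p=q^2k+1$. So (\ref{eq:Same}) follows from Proposition~\ref{prop:Swap}.
\end{proof}

\section{Finishing the proofs}\label{sect:Finish}

The slope $rs$ is characterizing for $T_{r,s}$, as a consequence of Greene's theorem \cite{Greene} (see \cite[Section 1]{NZ}). So we may assume that $\frac pq\ne rs$.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
If $|p-qrs|=1$, then Section~\ref{sect:Lens} shows that the solutions are exactly (1)--(3).

Suppose that $|p-qrs|\ge2$. By \cite[Proposition 2.4]{NZ}, $K$ is not a torus knot. So $K$ has a torus knot companion $J$. By Lemma~\ref{lem:Solid}, $p\ne0$ and $S^3_{p/q}(K)\cong S^3_{p/(qw^2)}(J)$ with $w\ge2$. Propositions~\ref{prop:Swap}, \ref{prop:Int} and \ref{prop:NonInt} show that the solutions are exactly (4) and (5).
\end{proof}

To exclude negative slopes in Theorem~\ref{thm:Rest}, we use two facts from Heegaard Floer homology. For a rational homology sphere $Y$, let $D(Y)$ be the sum of its correction terms over all Spin$^c$ structures. Let $L\subset S^3$ be a knot, let $V_0(L)\ge0$ be the invariant of \cite{NW}, and let $p,q>0$.
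\begin{itemize}
\item[(a)] We have $D(S^3_{p/q}(L))\le D(L(p,q))$, with equality if and only if $V_0(L)=0$. This follows from \cite[Proposition 1.6]{NW}.
\item[(b)] If $V_0(L)=0$, there is an integer $N(L)$, independent of $\frac pq$, such that
$$\operatorname{rank}\widehat{HF}(S^3_{p/q}(L))=p+qN(L).$$
A negative torus knot of genus $g$ has $V_0=0$ and $N=2(2g-1)$. This follows from the rank formula \cite[Proposition 9.6]{OS} (see also \cite[Section 10]{BS}), since $V_0(L)=0$ implies $\nu(L)\le0$ \cite{HW}.
\end{itemize}

\begin{lem}\label{lem:Floer}
Let $T$ be a negative torus knot and let $p,q>0$. If $|p-2qk|=1$ with $k$ odd, then there is no knot $J$ with $S^3_{p/4q}(J)\cong S^3_{p/q}(T)$.
\end{lem}
\begin{proof}
Suppose that $J$ exists. The lens space $L(p,4q)$ is the $\frac pq$-surgery on the $(k,2)$-cable of the unknot. Applying (a) three times, we get
$$D(L(p,q))=D(S^3_{p/q}(T))=D(S^3_{p/4q}(J))\le D(L(p,4q))\le D(L(p,q)).$$
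So equality holds throughout, and $V_0(J)=0$. By (b),
$$p+4qN(J)=p+2q(2g(T)-1).$$
This is impossible, because $2g(T)-1$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rest}]
The knot $K$ is nontrivial. This follows from (\ref{eq:CW}) if $p\ne0$, and from the irreducibility of $S^3_0(T_{r,s})$ if $p=0$. If $K$ is not hyperbolic, it is therefore a satellite knot. It has a companion $J$ which is not itself a satellite, and by hypothesis $J$ is hyperbolic.

By Lemma~\ref{lem:Solid}, $p\ne0$ and $S^3_{p/(qw^2)}(J)\cong S^3_{p/q}(T_{r,s})$ with $w\ge2$. This manifold is Seifert fibred. Two exceptional slopes on a hyperbolic knot have distance at most $8$ \cite{LM}, so $qw^2\le8$. Hence $w=2$ and $q\le2$. The braid (\ref{eq:Braid}) needs $w\ge3$, so $K=C_{k,2}\circ J$ with $k$ odd and $|p-2qk|=1$. If $p<0$, taking mirror images contradicts Lemma~\ref{lem:Floer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Neg}]
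All slopes in Theorem~\ref{thm:Main} are positive, so the first statement follows from Theorem~\ref{thm:Rest}. In families (1)--(3) we have $|\frac pq-rs|=1$. In families (4) and (5) we have $r<s$ and $|\frac pq-rs|=\frac bq\le r+1$. This proves the second statement.

For sharpness, take $w=2$, $\eta=1$ and $\e=-1$ in (4). For every $r\ge2$, the knots $T_{r,4r+1}$ and $C_{2r^2-1,2}\circ T_{r,r+1}$ have the same surgery at the slope $4r^2-1=r(4r+1)-(r+1)$.
\end{proof}

\end{document}
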